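# The 3-connected graphs with odd chromatic index four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Petruševski and Yang proved that a connected graph with odd chromatic index 4 has an edge whose deletion makes it odd 3-edge-colorable. For 3-connected multigraphs we determine exactly when the index is 4. We also show that the deleted edge can be prescribed, with one necessary exception. The classification proves a conjecture of Kano, Maezawa and Ozeki and answers their question on multigraphs. We also disprove a conjecture of Yokoi on 2-connected graphs. Finally, for all connected simple graphs, we show that a single edge satisfies both main theorems of Liu, Petruševski and Yang, which settles their closing problem.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Two parallel edges form a cycle. A *bouquet* is the set of all edges between two adjacent vertices. Vertex-connectivity refers to the underlying simple graph. A vertex is *odd* or *even* according to its degree.

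An edge-coloring is *odd* if every color appearing at a vertex appears there an odd number of times. The least number of colors in such a coloring is $\chi'_o(G)$. We call an edge $e$

- *removable* if $G-e$ has an odd 3-edge-coloring in which some color appears at both ends of $e$;
- *doublable* if $E(G)$ can be covered by three subgraphs with all degrees odd, so that $e$ is covered twice and every other edge once.

A simple graph is *pinched with hub $v$* if $v$ has degree 4, all other vertices have degree 3, and deleting $v$ leaves a bipartite graph with two neighbors of $v$ in each class. The wheel $W_4$ is an example.

### Previous results

Pyber [10] proved that $\chi'_o\le 4$ for simple graphs, and that $\chi'_o\le3$ for connected graphs of even order. Petruševski [8] proved that $\chi'_o\le4$ for all connected graphs with at least four vertices. The graphs with $\chi'_o=4$ are known among subcubic graphs [1] and among subdivisions of graphs with all degrees odd [9].

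Liu, Petruševski and Yang [5] proved that every connected graph with $\chi'_o=4$ has a removable edge. Strengthening a theorem of Mátrai [7], they also proved that it has a doublable edge if it is simple. They asked for a simple example in which no edge has both properties.

The strongest results I know for highly connected graphs are due to Kano, Maezawa and Ozeki [3]. They proved that $\chi'_o\le3$ for 4-connected simple graphs, and for 3-connected simple graphs with at least two even vertices. They also proved that pinched graphs have $\chi'_o=4$. They left three questions open.

1. Is $\chi'_o\le3$ for 3-connected simple graphs of minimum degree at least 4? They conjectured that it is.
2. Is $\chi'_o\le3$ for 4-connected multigraphs?
3. Is $\chi'_o\le3$ for 2-connected simple graphs of sufficiently large minimum degree? They state this as a conjecture, attributed to Yokoi.

### New results

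**Theorem 1.** A 3-connected graph $G$ has $\chi'_o(G)=4$ if and only if one of the following holds.

- **(I)** $G$ has odd order and every bouquet has even size.
- **(II)** $G$ has exactly one even vertex, and its underlying simple graph is complete.
- **(III)** $G$ has exactly one even vertex $v$, and its underlying simple graph is pinched with hub $v$. Moreover, if a bouquet $xy$ has size at least 2, then either $x,y\in N(v)\cup\{v\}$, or the size is odd and $G-\{v,x,y\}$ is disconnected.

**Corollary 2.** A 3-connected simple graph is odd 3-edge-colorable if and only if it is not pinched.

This proves the conjecture in question 1. Types (I) and (II) contain graphs of arbitrarily high connectivity, so the answer to question 2 is no. Since $\chi'_o\le 2$ can be tested in polynomial time [2], Theorem 1 also gives a polynomial algorithm for $\chi'_o$ on 3-connected graphs.

**Theorem 3.** Let $G$ be 3-connected with $\chi'_o(G)=4$. If $G$ is simple or of type (I), then every edge is removable. Otherwise every edge not incident with the unique even vertex is removable.

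The exception is necessary. In $K_{2k+1}$, $k\ge 2$, double the edges at one vertex. This graph has type (II), and it still does after any edge at that vertex is deleted.

**Theorem 4.** Every connected simple graph with $\chi'_o=4$ has an edge that is both removable and doublable.

So the example requested in [5] does not exist.

**Theorem 5.** For every $k\geq1$ there is a 2-connected, $2k$-edge-connected simple graph with $\chi'_o=4$.

This disproves Yokoi's conjecture. We do not classify the graphs of connectivity at most 2.

The forest method below comes from [7, 8, 10], and the obstruction modulo 3 comes from [1, 3]. Other borrowed ideas are credited where they are used.

## 2. Tools

All colorings use the colors $1,2,3$. A coloring is *valid* at a vertex if every color appearing there appears an odd number of times. A valid odd vertex is *monochromatic* or *rainbow* (all three colors appear). A valid even vertex of positive degree sees exactly two colors. A graph is *good* if it has an odd 3-edge-coloring, and *bad* otherwise. Connected bad graphs have odd order. By [8, 10], "bad" means $\chi'_o=4$ for the graphs in our theorems.

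To *swap* a set of edges is to interchange the colors 1 and 2 on it. If both colors occur an odd number of times at a vertex, this remains true after exactly two edges at that vertex change color in a swap.

A *$T$-join* is an edge set whose odd-degree vertices are exactly those of $T$. A vertex set is *connected* if it induces a connected subgraph. Besides Menger's theorem, we use these standard facts.

- **(F1)** If $|T|$ is even, a connected graph has a $T$-join that is a forest.
- **(F2)** Every forest has an odd coloring with colors 1 and 2 [10].
- **(F3)** Given distinct vertices $s,t$ of a 2-connected graph, the vertices can be ordered from $s$ to $t$ so that all initial and final segments are connected [4].
- **(F4)** A 2-connected simple graph that is neither complete nor a cycle has two nonadjacent vertices whose deletion leaves it connected [6, Problem 6.6(c)].

**Lemma 6.** Let $Z$ be a connected vertex set, and let $D$ be a set of edges leaving $Z$ with $|D|\equiv|Z|\pmod 2$. The edges meeting $Z$ have a coloring, valid on $Z$, in which the leaving edges of color 3 are exactly those of $D$.

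*Proof.* The set $T$ of vertices of $Z$ with even degree in $D\cup E(G[Z])$ has even size. Remove a forest $T$-join of $G[Z]$ from this edge set, and color what remains with 3. The uncolored edges form a forest when their ends outside $Z$ are regarded as distinct leaves. Apply (F2). ∎

**Lemma 7.** Let $Z$ be a connected set of vertices of degree 3, and color the edges leaving $Z$. If $G[Z]$ is not bipartite, this extends to a coloring valid on $Z$. If $G[Z]$ is bipartite, it extends if and only if the sums of the prescribed colors at the two classes agree modulo 3.

*Proof.* A vertex of degree 3 is valid exactly when its colors sum to $0$ modulo 3. So we must solve a linear system over $\mathbb F_3$ whose matrix is the incidence matrix of $G[Z]$. A dependence $\lambda$ among its rows satisfies $\lambda_x=-\lambda_y$ for every edge $xy$. A nonzero dependence therefore exists only in the bipartite case, where it is unique up to sign. ∎

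### Near-colorings

Let $G$ be connected of odd order, and let $v$ be an even vertex such that $H=G-v$ is connected. The edges at $v$ are *spokes*. Put $N=N(v)$. Let $A\subseteq N$ consist of the vertices joined to $v$ by an odd number of edges. Let $W$ be the set of even vertices of $G$ other than $v$. Both $|A|$ and $|W|$ are even.

A *near-coloring* is a coloring that is valid on $V(H)$ and has no spoke of color 3. Its *parity* is the number of spokes of color 2, modulo 2. A near-coloring of parity 1 is an odd coloring.

Let $F$ be a forest $(A\triangle W)$-join of $H$. Let $F^*$ be the forest obtained from $(V(H),F)$ by adding the spokes as pendant edges. All degrees in $H-F$ are odd. Coloring $H-F$ with 3 and $F^*$ by (F2) therefore gives a near-coloring.

**Lemma 8.** In either of the following cases, $G$ has an odd coloring in which 3 appears at every vertex of $H$.

(a) $V(H)$ splits into connected sets $X,Y$ with $|X\cap A|$ and $|X\cap W|$ odd.

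(b) $A=\emptyset$, and some forest $W$-join $F$ of $H$ contains an edge $xy$, where $x\in N$ is odd.

*Proof.* It suffices to change the parity of the near-coloring above.

(a) Choose $F$ with no edge between $X$ and $Y$. Swap all edges of $F^*$ meeting $X$. They include an odd number of spokes.

(b) Both 1 and 2 occur an odd number of times at $x$. Swap one spoke at $x$, the edge $xy$, and the component of $F^*-xy$ containing $y$. That component has an even number of spokes because $A=\emptyset$. ∎

**Lemma 9.** Let $G$ and $G'$ have the same underlying simple graph, and let $v$ be the only even vertex of each. Suppose their bouquet sizes differ only inside $N(v)\cup\{v\}$. Then $G$ is good if and only if $G'$ is.

*Proof.* Take an odd coloring of $G$ in which 3 is missing at $v$. We color $G'$, keeping the colors on bouquets not inside $N(v)\cup\{v\}$.

An inside bouquet with a monochromatic end receives the color of that end, which is 1 or 2. Consider an inside bouquet with two rainbow ends. Give one of its edges color 3 if 3 was used on it an odd number of times, and give its other edges color 1.

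At each formerly rainbow neighbor of $v$, color 3 still has odd degree. Color its spokes with 1 and 2 so that color 1 has odd degree, which makes it rainbow again. The parities of all color degrees are now as before at every vertex other than $v$. By the handshake lemma the same holds at $v$, where 3 is still missing. ∎

### Edge-connectivity classes

Being equal or joined by three edge-disjoint paths is an equivalence relation on vertices. We call its equivalence classes *3-classes*. A *bowtie* consists of two cycles with exactly one common vertex, its *center*. Part (a) of the next lemma is standard.

**Lemma 10.** Let $L$ be a 2-edge-connected graph with at least two vertices and no cut vertex. Let $U$ be a 3-class.

(a) Exactly two edges join each component of $L-U$ to $U$. If $|U|=1$, its vertex has degree 2. If $|U|\ge2$, the two edges have distinct ends in $U$. Replacing each component by an edge between these ends then gives a 3-edge-connected graph $L_U$ with no cut vertex.

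(b) If $U$ contains a vertex of degree at least 4 and no center of a bowtie, then $|U|=2$.

*Proof.* (a) By Menger's theorem, each vertex outside $U$ lies in a set that avoids $U$ and has exactly two leaving edges. If two such sets intersect or are adjacent, their union is another such set, by submodularity of cuts and 2-edge-connectivity. Each such set is connected. So the maximal ones are the components of $L-U$.

Every edge cut of $L_U$ lifts to a cut of $L$ of the same size that splits $U$. The remaining assertions hold because $L$ has no cut vertex.

(b) The graph $\Gamma=L_U$ has no bowtie. Let $x$ have degree $d\ge4$, and let $x_1,\dots,x_d$ be the other ends of its edges, with repetitions.

In a spanning tree of $\Gamma-x$, the $x_i$–$x_j$ paths ($i\ne j$) pairwise intersect, since there is no bowtie at $x$. By the Helly property of subtrees, they have a common vertex $y$. So the tree paths $R_i$ from $y$ to $x_i$, possibly trivial, are disjoint apart from $y$.

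Suppose a component of $\Gamma-x-y$ receives two edges from $x$. Take a shortest path in $\Gamma-x-y$ between two of the sets $R_i-y$. It yields an $x_i$–$x_j$ path disjoint from $R_k\cup R_l$ for two further indices $k,l$. This gives a bowtie at $x$. So every component receives at most one edge from $x$.

If $|U|\ge3$, let $Z$ be a component of $\Gamma-x-y$. By 3-edge-connectivity it receives at least two edges from $y$. Hence there is a cycle through $y$ within $Z\cup\{y\}$. Two paths $R_k,R_l$ avoiding $Z$ form another cycle together with $x$. These cycles form a bowtie at $y$, a contradiction. ∎

**Corollary 11.** A connected graph of odd order at least 3 with all degrees even contains an odd cycle or a bowtie.

*Proof.* The graph is 2-edge-connected. Suppose it has no bowtie. Then it has no cut vertex. By Lemma 10, its vertices of degree at least 4 come in pairs of equal degree. So $|E|-|V|=\sum_x(d(x)/2-1)$ is even, and $|E|$ is odd. A decomposition into cycles now contains an odd cycle. ∎

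## 3. The obstructions

**Proposition 12.** The 3-connected graphs of types (I), (II) and (III) are bad.

*Proof.* **(I)** In an odd coloring, every vertex sees exactly two colors. Call a bouquet *mixed* if some color occurs on it an odd number of times. Since its size is even, both colors of either end then do so. Hence every vertex meets an odd number of mixed bouquets. This is impossible in a graph of odd order.

**(II)** Suppose there is an odd coloring, with 3 missing at the even vertex. No vertex is monochromatic in 3, so the number of rainbow vertices is even. The handshake lemma for colors 1 and 2 then gives a monochromatic vertex of each of these colors. These two vertices are adjacent, a contradiction.

**(III)** Let $G_0$ be the underlying simple graph, and let $V_1,V_2$ be the classes of $G_0-v$. Call an edge $xy$ of $G_0-v$ a *rung* if $G_0-\{v,x,y\}$ is disconnected. By Lemma 9, we may assume that $G$ arises from $G_0$ by enlarging rungs to odd sizes.

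Let $xy$ be a rung. Each component of $G_0-\{v,x,y\}$ is adjacent to each of $v,x,y$. So there are exactly two components $Z,Z'$, and each of $x,y$ has exactly one neighbor in each of them. Counting the edges inside $Z$ from both classes gives
$$|Z\cap N(v)\cap V_1|\equiv|Z\cap N(v)\cap V_2|\pmod 3 .$$
The same holds for $Z'$. So the rung splits $N(v)$ into two pairs, each with one vertex in each class.

If $z\in Z$ is adjacent to $x$, then $xz$ is not a rung, because the other two neighbors of $x$ lie in the connected set $Z'\cup\{y\}$. So rungs are vertex-disjoint. Any other rung lies inside one of $Z,Z'$ and leaves the other connected. Hence all rungs define the same two pairs. If there is no rung, fix any two such pairs.

We claim that in every coloring valid outside $v$, the spokes of one pair have equal colors if and only if those of the other pair do. This rules out validity at $v$, which requires three spokes of one color and one of another.

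For $G_0$ the claim follows from Lemma 7. We use induction on the number of edges. If an enlarged rung has two edges of the same color, delete both. Otherwise an enlarged rung $xy$ consists of three edges of different colors. The other two edges at $x$ then have a common color $a$, and those at $y$ have a common color $b$.

- If $a=b$, replace the rung by one edge of color $a$.
- If $a\ne b$, interchange $a$ and $b$ on all edges meeting $Z$, and replace the rung by one edge of the third color.

Each operation preserves validity outside $v$, and preserves equality or inequality within each pair of spokes. This proves the claim. ∎

*Proof of Theorem 5.* Take three vertices $u_1,u_2,u_3$. For each pair $i,j$, add a new clique of order $2k$ and join it completely to $u_i$ and $u_j$. The graph is simple, 2-connected and $2k$-edge-connected. Its even vertices are the $u_i$.

Suppose it has an odd coloring. Identify the colors with the nonzero elements of $\mathbb F_2^2$, and let $\mu_i$ be the color missing at $u_i$. For the clique $D$ between $u_i$ and $u_j$, let $\sigma_i(D)$ be the sum of the colors on the $2k$ edges from $u_i$ to $D$. Then $\sigma_i(D)\in\{0,\mu_i\}$.

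Adding the color sums at all vertices of $D$ gives $\sigma_i(D)+\sigma_j(D)$. A rainbow vertex contributes $0$, and a monochromatic vertex contributes its color. All monochromatic vertices of $D$ have the same color, and it differs from $\mu_i$ and $\mu_j$. Therefore $\sigma_i(D)+\sigma_j(D)\notin\{\mu_i,\mu_j\}$. So $\sigma_i(D)$ and $\sigma_j(D)$ are both zero or both nonzero.

The colors at $u_i$ sum to $\mu_i$, so exactly one of its two cliques has nonzero sums. These cliques define a perfect matching on $\{u_1,u_2,u_3\}$, a contradiction. ∎

## 4. Several even vertices

**Lemma 13.** Let $A,W$ be nonempty vertex sets of even size in a 2-connected graph $H$. Then $V(H)$ splits into connected sets $X,Y$ with $|X\cap A|$ and $|X\cap W|$ odd.

*Proof.* Give a set $X$ the weight $(|X\cap A|,|X\cap W|)\in\mathbb F_2^2$. The two sides of any split have equal weight. Take a counterexample of least order. No vertex has weight $(1,1)$. So there are at least two vertices of each of the weights $\alpha=(1,0)$ and $\beta=(0,1)$.

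Suppose a split into connected sets of size at least 2 has weight $\alpha$. One side contains a vertex of weight $\beta$. Contracting the other side to a vertex of weight $\alpha$ gives a smaller 2-connected counterexample. The same argument excludes weight $\beta$. So all such splits have weight $0$.

Use (F3) to order the vertices $x_1,\dots,x_n$, with $x_1$ of weight $\alpha$ and $x_n$ of weight $\beta$. The initial segments of sizes $2,\dots,n-2$ have weight $0$. Hence $A=\{x_1,x_2\}$ and $W=\{x_{n-1},x_n\}$. Take two disjoint $A$–$W$ paths and extend them to a split into connected sets. This split has weight $(1,1)$, a contradiction. ∎

**Proposition 14.** A bad 3-connected graph with at least two even vertices has type (I).

*Proof.* Let $v$ be any even vertex. Then $H$ is 2-connected and $W\ne\emptyset$. Lemmas 13 and 8(a) give $A=\emptyset$.

Suppose $v$ has an odd neighbor $x$, and take an edge $xy$ of $H$. By (F3), $V(H)$ splits into connected sets $X\ni x$ and $Y\ni y$ with $|X\cap W|$ odd. Together with suitable forest joins inside $X$ and $Y$, the edge $xy$ forms a forest $W$-join. This contradicts Lemma 8(b).

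So every even vertex has only even bouquets and even neighbors. As the graph is connected, it has type (I). ∎

## 5. One even vertex

We now complete the proof of Theorem 1. Let $G$ be bad and 3-connected, with $v$ its only even vertex. Keep the notation $H,N,A$, and put $S=V(H)\setminus N$. The graph $H$ is 2-connected and has even order.

By Lemma 9, we may assume that $H[N]$ is simple and that every bouquet at $v$ has size 1 or 2. This change does not affect membership in types (II) and (III).

### Step 0. The case $S=\emptyset$

This step follows [3]. If $H$ is complete or a 4-cycle, then $G$ has type (II) or (III). Otherwise there are nonadjacent vertices $x,y$ such that every component of $H-x-y$ has even order. Indeed, use (F4), or take two vertices at distance 3 if $H$ is a cycle.

Color the edges at $x$ with 1 and those at $y$ with 2. Give color 3 to a spanning subgraph of $H-x-y$ with all degrees odd, and color the rest of $H$ with 1. Color the remaining spokes with 1 and 2 so that every vertex of $H-x-y$ is rainbow.

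Color 2 has odd degree at exactly $|V(H)|-1$ vertices of $H$, hence also at $v$. So $G$ is good, a contradiction. From now on $S\ne\emptyset$.

### Step 1. Rooted joins

For an $A$-join $J$ of $H$, let $g(J)$ be the number of vertices of $S$ incident with $J$. Call $J$ *rooted* if each of its components with an edge meets $N$. As observed in [3], every rooted $J$ satisfies
$$g(J)\equiv|N|\pmod 2. \tag{1}$$

Indeed, $J$ and the spokes form a connected graph with all degrees even, on $1+|N|+g(J)$ vertices. If this number were even, (F1) would split that graph into two spanning subgraphs with all degrees odd. With $H-J$ as a third color class, $G$ would be good.

### Step 2. Congruence (1) holds for every $A$-join

The use of odd cycles and bowties here extends an argument of [3], where $H$ is 3-connected.

Suppose (1) fails for $J$. The components of $J$ that miss $N$ have all degrees even, and deleting them leaves a rooted $A$-join. So one of them has odd order. By Corollary 11, it contains a subgraph $Q$ that is an odd cycle or a bowtie of two even cycles. Thus $V(Q)\subseteq S$, and $H-V(Q)$ has a forest $A$-join $F_0$.

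An *ear* is a path in $H$ that contains a vertex of $N$ and meets $Q$ exactly in its ends. We allow the ends to coincide, so an ear may be a cycle. By 2-connectivity, every vertex of $N$ lies on an ear with distinct ends.

**Claim.** Let an ear have end edges $pu$ and $u'p'$, where $p,p'\in V(Q)$. Let $D$ be the component of $H-V(Q)$ containing its interior. Then $D$ has a join for $(A\cap V(D))\triangle\{u\}\triangle\{u'\}$ in which $u$, $u'$ and every edge are connected to $N$.

*Proof.* Let $P$ be the interior $u$–$u'$ path of the ear. Let $z$ be its first vertex that lies in $N$ or is incident with $F_0$. Add the edges of $P$ in order to $F_0\cap E(D)$, skipping those that create a cycle. In the resulting forest, the $u$–$u'$ path $P'$ begins with the segment $uPz$. Put
$$F_1=(F_0\cap E(D))\triangle E(P').$$
This is a forest with the required odd vertices, and it contains $uPz$.

If $z\notin N$, then $z$ has at least two edges of $F_0$, and $P'$ uses at most one of them. Follow an unused one along $F_0$ to a leaf, which lies in $A$. This route uses no edge of $P'$, because $F_0\cup P'$ is a forest. So in all cases $F_1$ connects $u$ to $N$.

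Every nontrivial component of $F_1$ has two leaves, so it meets $A$ or contains $u$. Finally, $u'$ equals $u$, lies in $A$, or has odd degree in $F_1$. This proves the claim. ∎

Take this join, the two end edges of the ear, and the part of $F_0$ outside $D$. Add any connected subgraph $R\subseteq Q$ that contains $p,p'$ and whose set of odd vertices is $\{p\}\triangle\{p'\}$. The result is a rooted $A$-join. By (1), the parity of $|V(R)|$ does not depend on the choice of $R$.

If $Q$ is an odd cycle, take an ear with $p\ne p'$. The two arcs of $Q$ between $p$ and $p'$ have orders of different parity, a contradiction. So $Q$ consists of even cycles $C_1,C_2$ with center $m$.

*No ear has both ends on the same $C_i$.* Suppose both ends lie on $C_1$. Let $R$ be a $p$–$p'$ arc of $C_1$ containing $m$, or all of $C_1$ if $p=p'$. Then $R$ and $R\cup C_2$ have orders of different parity, a contradiction. So every ear joins $C_1-m$ to $C_2-m$.

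*The set $N$ lies in one component $D$ of $H-V(Q)$.* Otherwise apply the claim to two ears through different components, with ends $p_i,p_i'\in C_i-m$ for $i=1,2$. In $C_i$ there are two ways to join $p_i$ to $p_i'$. They are the two arcs or, if $p_i=p_i'$, the single vertex and the whole cycle. Exactly one of the two contains $m$.

We obtain four rooted $A$-joins. The vertex $m$ is incident with three of them, and every other vertex with an even number of them. So their values of $g$ have odd sum, contrary to (1).

Now we use 3-connectivity. There are three paths from $v$ to $Q$ that are disjoint apart from $v$. Two of them end on the same cycle, say $C_1$. This gives disjoint paths $P_1,P_2$ through $D$, from vertices $t_1,t_2\in N$ to $C_1$.

Form $D^+$ by adding to $D$ a new vertex $c$, and redirecting to $c$ all edges from $D$ to $C_1$. The edges at $c$ lie in a single 2-connected block $B$. Neither $t_i$ lies in $B$, since a cycle through $c$ and $t_i$ would give an ear with both ends on $C_1$.

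Let $Z_i$ be the component of $D^+-V(B)$ containing $t_i$. It has a unique neighbor $z_i$ in $B$, and $z_i\ne c$. The path $P_i$ contains $z_i$, so $z_1\ne z_2$ and $Z_1\ne Z_2$.

Take an ear through $t_i$. Its part from $t_i$ to $C_1$ passes through $z_i$. So its part from $t_i$ to $C_2$ stays in $Z_i$ until its last edge. This gives a path from $C_2$ through $t_i$ to $z_i$, with interior in $Z_i$. Join these two paths by a $z_1$–$z_2$ path in $B-c$. The result is an ear with both ends on $C_2$. This contradiction completes Step 2.

### Step 3. Consequences for $H$

Let $x\in S$. Since $H-x$ is connected, there is an $A$-join $J$ with no edge at $x$.

**(a)** *No bowtie of $H$ has center $x$.* Otherwise, take the symmetric differences of $J$ with the four even edge sets of the bowtie. The vertex $x$ is incident with three of the resulting joins, and every other vertex with an even number of them. This contradicts Step 2.

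**(b)** *If three internally disjoint paths of $H$ join $x$ to $y$, then $y\in S$, and $J$ has no edge at $y$ outside these paths.* Take the symmetric differences of $J$ with the four even edge sets of their union. Again $x$ is incident with three of the resulting joins. A vertex other than $x,y$ is missed by one of the three cycles, so it is incident with an even number of them. By Step 2, $y$ must contribute an odd amount to the sum of the four values of $g$. This gives both assertions.

**(c)** *Every 3-class of $H$ lies in $S$ or in $N$.* Otherwise choose $x\in S$, $y\in N$ and edge-disjoint $x$–$y$ paths $P_1,P_2,P_3$ with least total length. By (b), two of the paths, say $P_1$ and $P_2$, share an inner vertex $z$. The trails $xP_1z$, $xP_2z$ and $xP_3yP_1z$ are edge-disjoint and have smaller total length. There are three such trails from $y$ to $z$ as well. Whether $z\in S$ or $z\in N$, this contradicts minimality.

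### Step 4. Every vertex of $N$ has degree 3 in $G$

Let $U$ be any 3-class of $H$ with $|U|\ge2$. Call the components of $H-U$ *pieces*, and the edges of $H_U$ *links*. Thus a link is a piece or an edge of $H[U]$.

Let $Z$ be the vertex set of a piece, and let $e,f$ be its two edges to $U$. All its vertices are odd, so the number of spokes at $Z$ is congruent to $|Z|$ modulo 2. A *coloring of the piece* colors the edges meeting $Z$, is valid on $Z$, and has no spoke of color 3.

By 3-connectivity, $Z$ contains a vertex $t\in N$. By 2-connectivity of $H$, there is a path $P$ through $t$ with first edge $e$, last edge $f$, and interior in $Z$. The following are colorings of the piece, with all unmentioned edges colored 1.

- **(P1)** Give one spoke at $t$ color 2, and color $P$ from $t$ back to $e$ with $3,2,3,\dots$.
- **(P2)** Do the same towards $f$.
- **(P3)** Color $P$ alternately with 2 and 3, starting with either.

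Lemma 6 gives two *standard* colorings of the piece. In each, the number of edges of color 3 among $e,f$ is congruent to $|Z|$ modulo 2, and the two sets of such edges are complementary. For a link that is an edge, the standard colors are 1 and 3. Changing from one standard coloring of a link to the other changes the parity of color 3 at both its ends.

Call a coloring of a piece *skew* if the number of edges of color 3 among $e,f$ is not congruent to $|Z|$ modulo 2. Every piece has a skew coloring. If $|Z|$ is odd, use color 1 throughout. If $|Z|$ is even, use (P1) or (P2) when the corresponding part of $P$ has odd length, and (P3) when both parts have even length.

Now suppose that $U\subseteq N$. There is at least one piece, because $S\ne\emptyset$. Suppose some pieces are colored skew and all other links are standard. As $|V(H)|$ is even, the sum of the color-3 degrees over $U$ is congruent to
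$$|U|+(\text{number of skew pieces})\pmod 2. \tag{2}$$

*Case 1: there are at least two pieces.* Color two of them skew. Deleting these two links leaves $H_U$ connected. By (2) and (F1), we can choose standard colorings of the other links so that color 3 has odd degree at every vertex of $U$.

*Case 2: there is exactly one piece.* Then $H[U]$ is simple and 2-edge-connected, so it has at least three vertices that are not cut vertices of it. Choose one, $x$, that is not adjacent to the piece. Color the piece skew, and color all edges of $G$ at $x$ with 1. By (2) and (F1), we can color $H[U]-x$ so that color 3 has odd degree at every vertex of $U\setminus\{x\}$.

In both cases, color the remaining spokes with 1 and 2 so that these vertices become rainbow. This gives a near-coloring.

Now swap all edges meeting a skew piece $Z$. For each of $e,f$ whose color changes, also swap one spoke at its end in $U$. We again have a near-coloring. Since the piece is skew, an odd number of spokes has changed color. So one of the two near-colorings has parity 1, a contradiction.

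Hence the 3-classes in $N$ are singletons. By Lemma 10(a), every vertex of $N$ has degree 2 in $H$. It is odd and has at most two spokes, so it has exactly one. In particular $A=N$.

### Step 5. Vertices of larger degree

Let $x\in S$ have degree $d\ge5$. By Step 3 and Lemma 10(b), its 3-class is a pair $\{x,y\}\subseteq S$, joined by $d$ links. We show that at most two of these links are pieces.

Given a piece, apply Step 3(b) to paths through three other links. The join $J$ uses neither edge leaving the piece, so the piece has an even number of spokes.

The *pattern* of a coloring of a piece is the pair of colors on its edges to $x$ and to $y$. Its *parity* is the number of its spokes of color 2, modulo 2. Swapping the whole piece preserves this parity. Colorings (P1) and (P2) have parity 1, and (P3) has parity 0. Since $t$ now has degree 3, there is a further coloring of parity 1.

- **(P4)** Give the spoke at $t$ color 2, and color $P$ from $t$ in both directions with $2,3,2,\dots$.

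Suppose there are at least three pieces. In what follows, unmentioned links are colored entirely with 1.

If $P$ has even length in some piece, then (P3) and swapping give that piece the patterns $(3,1)$ and $(2,3)$ with parity 0. By (P1) and swapping, a second piece has pattern $(2,1)$ or $(3,2)$ with parity 1. Combine $(3,1)$ with $(2,1)$, or $(2,3)$ with $(3,2)$.

Otherwise $P$ has odd length in every piece. Then (P1), (P2) and (P4), swapped if necessary, give every piece the three patterns
$$(2,1),\qquad(1,3),\qquad(3,2),$$
each with parity 1. Use one of these on each of three pieces.

In both cases $x$ and $y$ are valid and the total parity is 1, a contradiction.

So there are at most two pieces. Since $x$ has at least three distinct neighbors, there are exactly two, and $xy$ is a bouquet of odd size $d-2$. Moreover, $G-\{v,x,y\}$ is disconnected.

### Step 6. Conclusion

Reduce each bouquet found in Step 5 to one edge. The resulting graph $G_0$ is bad, since an odd coloring of it would extend by repeating colors on parallel edges. Every vertex other than $v$ has degree 3 in $G_0$. So $G_0$ is simple, by 3-connectivity.

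By Lemma 7, $G_0-v$ is bipartite. Let $v$ have $p$ and $q$ neighbors in its two classes. Counting edges gives $p\equiv q\pmod 3$. If $p\ge3$, color three spokes to the first class with 2, and all other spokes with 1. Lemma 7 extends this to an odd coloring, a contradiction. So $p\le2$, and likewise $q\le2$.

Since $p+q$ is even and at least 3, we have $p=q=2$. Thus $G_0$ is pinched and $G$ has type (III). Together with Propositions 12 and 14, this proves Theorem 1. No simple 3-connected graph has type (I) or (II), so Corollary 2 follows. ∎

## 6. Prescribing the edge

*Proof of Theorem 3.* Suppose $G$ has type (I). Then $G-e$ is 3-connected, has at least three even vertices, and has an odd bouquet. It is good by Theorem 1. The ends of $e$ are still adjacent, so they share a color.

Now let $v$ be the unique even vertex, and let $e=xy$ be an edge of $H$. We apply Lemma 8 to $G-e$, where $W=\{x,y\}$.

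- If $A\ne\emptyset$, then (F3) splits $V(H)$ into connected sets $X\ni x$ and $Y\ni y$ with $|X\cap A|$ odd. Lemma 8(a) applies.
- If $A=\emptyset$, take a cycle of $H$ through $e$ and a vertex of $N\setminus\{x,y\}$. Deleting $e$ from it leaves a path to which Lemma 8(b) applies.

In both cases color 3 appears at $x$ and at $y$.

Finally, let $G$ be simple, hence pinched, and let $e=vx$. Give color 3 to the other spoke in the class of $x$. Give colors 1 and 2 to the two remaining spokes, and also to the two edges of $H$ at $x$. The prescribed colors at each class of the connected graph $H-x$ sum to $0$ modulo 3. Lemma 7 completes an odd coloring of $G-e$, in which color 1 appears at $v$ and at $x$. ∎

## 7. One edge for both purposes

We prove Theorem 4 by refining the covering argument of [5]. Call an edge *special* if it is removable and doublable. Let $G+e'$ denote $G$ with an added edge $e'$ parallel to $e$. Then $e$ is special exactly when $G+e'$ has two odd colorings, one giving $e,e'$ the same color and one giving them different colors.

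Let $G$ be a bad connected simple graph with no special edge, and of least order. Call a proper connected induced subgraph $G'$ with at least two vertices *extendable* if every odd coloring of $G'$, or of any $G'+e'$, extends over the remaining edges of $G$. An extendable subgraph would be bad, and its special edge would be special in $G$. So there is none.

**Cut vertices.** Let $s$ be a cut vertex. For a component $C$ of $G-s$, let $d(C)$ be the number of edges from $s$ to $C$. Lemma 6 gives a coloring of the edges meeting $C$ that is valid on $C$. In it, all $d(C)$ edges have the same color if $|C|\equiv d(C)\pmod 2$, and all but one have the same color otherwise.

If $|C|$ and $d(C)$ were both even, $G-C$ would be extendable. In every other case the colors on these $d(C)$ edges have nonzero sum in $\mathbb F_2^2$.

Suppose $s$ is odd. There are at least two components, so we can permute colors within them to make the total sum at $s$ zero. Then $s$ is rainbow and $G$ is good. So $s$ is even.

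Arrange that only colors 1 and 2 occur at $s$. If some $d(C)$ were odd, swapping that component if necessary would make $s$ valid. Thus every $C$ has $d(C)$ even and $|C|$ odd. In particular, every $C$ contains an even vertex.

**Choosing $v$.** If $G$ is 2-connected, put $L=G$ and let $v$ be any even vertex. Otherwise let $L$ be an end-block with cut vertex $z$, and let $v$ be an even vertex of $L-z$. In both cases $L$ is 2-connected and $H=G-v$ is connected. We use the notation of Section 2, with $A=N$.

If $L-v$ has no cut vertex, put $B=L-v$ and $s=z$, taking $s$ to be any vertex of $B$ when $L=G$. Otherwise let $B$ be an end-block of $L-v$ with cut vertex $s$, chosen so that $B-s$ does not contain $z$.

Put $D=V(B)\setminus\{s\}$. Then $D$ is connected and meets $N$, and its only outside neighbor in $H$ is $s$. Also $H-D$ is connected, and so is $H-x$ for every $x\in D$.

**(i)** *Every $w\in D\cap N$ is odd, and every edge of $H$ at $w$ is removable.*

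The first assertion follows from Lemma 8(a) with $X=\{w\}$. So $w$ has at least two edges in $H$, and $H-e$ is connected for each such edge $e$. Now apply Lemma 8(a) to $G-e$, with the same $X$.

**(ii)** *Let $w\in D\cap N$, and let $e=wu$ be an edge of $H$. There is no forest $(A\triangle W)$-join $F$ for which the component of $u$ in $F^*$ has no spoke.*

Suppose $F$ is such a join. Color $H-F$ with 3, and color $F^*-vw$ by (F2). The vertex $w$ has odd degree in this forest, so it sees a single color $c$ there.

Giving $vw$ the other color of $\{1,2\}$ yields a near-coloring. Its parity is 0, because $G$ is bad. Give $vw$ color $c$ instead, so that $v$ is valid. Give $e$ color $c$ in addition to 3, so that $w$ is valid. Finally, use (F2) to recolor the tree formed by $e$ and the component of $u$, keeping color $c$ on $e$. This shows that $e$ is doublable. By (i) it is special, a contradiction.

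**(iii)** *$D\subseteq N$.*

Otherwise there is an edge $wu$ with $w\in D\cap N$ and $u\in D\setminus N$. If $u$ is odd, we can choose $F$ inside $H-u$, contrary to (ii). If $u$ is even, we can choose $F$ with $wu$ as its only edge at $u$. Swapping $vw$ and $wu$ then changes the parity of the near-coloring, so $G$ is good. This is again a contradiction.

In particular, all vertices of $D$ are odd, and $W$ lies in $H-D$.

**(iv)** *Every vertex of $D$ is adjacent to $s$.*

Suppose $x\in D$ is not. Its neighbors in $H$ are $q_1,\dots,q_{2\ell}\in D$, with $\ell\ge1$. Color each $xq_i$ with 1 and each $vq_i$ with 2. Color a forest $W$-join of $H-D$ by (F2). Color all other edges except $vx$ with 3.

Giving $vx$ both colors 1 and 2 shows that it is doublable. Deleting $vx$ and swapping $xq_1$ and $vq_1$ shows that it is removable. This is a contradiction.

**Conclusion.** By (iii) and (iv), all degrees in $G[D]$ are odd, so $|D|$ is even.

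Suppose $N=D$. Let $F$ be the union of a forest $D$-join of $G[D]$ and a forest $W$-join of $H-D$. The component of $s$ in $F^*$ has no spoke, contrary to (ii).

Hence $N\ne D$, so $G-D$ is connected. We show that it is extendable. If some color appears at both $v$ and $s$, use it on all edges meeting $D$. Otherwise take a color $a$ at $v$ and a color $b$ at $s$. Use $a$ on the edges from $v$ to $D$, use $b$ on those from $s$ to $D$, and use the third color inside $D$. This final contradiction proves Theorem 4. ∎
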